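\documentclass{article}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{proofof}[1]{\par\medskip\noindent{\bf Proof of #1:}}{\qed\medskip}
\renewcommand{\labelenumi}{\emph{\roman{enumi})}}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathrm P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\e}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nrm}[1]{\Vert #1\Vert}
\newcommand{\pth}[1]{#1_\bullet}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
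\DeclareMathOperator{\sign}{sign}

\title{How far are the paths of a Gaussian process from a\\ reproducing kernel Hilbert space?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The paths of many Gaussian processes lie in no reproducing kernel Hilbert space (RKHS), but they can be approximated by functions from such spaces. For every centered Gaussian process on an arbitrary index set, we determine the best trade-off between uniform error and RKHS norm up to one logarithmic factor. It is given by the smallest Rademacher complexity of a function class that contains the paths with probability $1/2$. Thus every statistically simple description of the paths can be replaced by a kernel, which is far from true for general random functions. It follows that the paths lie in a uniformly convex space of bounded functions exactly when this complexity decays polynomially, and that a kernel method attains, up to a logarithm, the minimax regret in online learning for every Gaussian prior. The parametric rate characterizes paths in an RKHS with bounded kernel.
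\end{abstract}

\textbf{Mathematics Subject Classification (2020).} Primary 60G15, 60G17; Secondary 46E22, 46B09, 68Q32.

\section{Introduction}\label{sec:intro}

Let $X=(X_t)_{t\in T}$ be a centered Gaussian process on a complete probability space $(\Omega,\mathcal A,\P)$. Bayesian methods work with the paths $\pth X$ of such a process, while kernel methods work with the functions of a reproducing kernel Hilbert space (RKHS). One would therefore like to know whether the paths belong to an RKHS. For a given space $H$, this is decided by a theorem of Luki\'c and Beder \cite{LB}: some version of $X$ has its paths in $H$ if and only if the RKHS $H_X$ of the covariance function embeds into $H$ by a Hilbert-Schmidt operator. Karvonen and S{\o}rensen \cite{KS} recently extended this test to separable Banach spaces of functions.

Steinwart \cite{St} asked whether \emph{any} $H$ passes the test. He showed that if an RKHS with bounded kernel does, then $H_X\to L_2(\nu)$ is nuclear for all finite measures $\nu$, and he settled the question when $H_X$ is of Sobolev type. The answer is often negative. It is so for the Wiener process, compare also \cite{SU}, and for Mat\'ern processes of order at most $d/2$ on domains in $\R^d$.

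However, a kernel method does not need its target to lie in the RKHS. It needs a good approximation of moderate norm, see \cite[Chapter 5.4]{StCh}. This leads to a quantitative form of Steinwart's question: how well can the paths be approximated if we may choose the kernel freely, and what prevents us from doing better?

One obstruction is statistical. Recall that the Rademacher complexity of a class $F$ of functions $T\to\R$ is
\[
R_n(F):=\sup_{t_1,\dots,t_n\in T}\ \E\sup_{f\in F}\Bigl|\frac1n\sum_{j=1}^n\e_jf(t_j)\Bigr|\,,
\]
where the $\e_j$ are independent uniform signs. We call an RKHS $H$ \emph{normalized} if it is separable and its kernel satisfies $k(t,t)\le1$ for all $t\in T$. Its unit ball then satisfies $R_n(B_H)\le n^{-1/2}$. Hence functions that are well approximated from $H$ form a class of small complexity. The next definition quantifies both properties. In it, $\P^*$ and $\E^*$ denote outer probability and outer expectation.

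\begin{definition}\label{def:ar}
For a stochastic process $X$ on $T$ and $n\ge1$ we set
\begin{align*}
a_n(X)&:=\inf\ \E^*\bigl(\nrm{\pth Y-U}_\infty+n^{-1/2}\nrm U_H\bigr)\,,\\
r_n(X)&:=\inf\bigl\{R_n(F):\P^*(\pth Y\in F)\ge1/2\text{ for some version $Y$ of $X$}\bigr\}\,.
\end{align*}
The first infimum runs over all versions $Y$ of $X$, normalized RKHSs $H$, and maps $U:\Omega\to H$.
\end{definition}

The classes $F$ are arbitrary. They may consist of neural networks or of sparse expansions, for instance. The estimate $r_n(X)\le4a_n(X)$ is elementary, and for general processes it has no useful converse. Indeed, a random Walsh function can have $a_n(X)\ge1/2$ while $r_n(X)$ is of order at most $\sqrt{\log n/n}$, see Example \ref{ex:walsh}. Gaps of this kind underlie the known limitations of kernel methods \cite{BES,EW,KMS}. Our main result shows that they do not occur for Gaussian processes.

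\begin{theorem}\label{thm:main}
There is a universal constant $C$ such that, for every centered Gaussian process $X$ and all $n\ge1$,
\[
\tfrac14\,r_n(X)\ \le\ a_n(X)\ \le\ C\log(n+1)\,r_n(X)
\qquad\text{and}\qquad a_{n^2}(X)\le C\,r_n(X)\,.
\]
\end{theorem}

Nothing is assumed about $T$ or the covariance function. The approximation $U$ that we construct is itself a Gaussian process and depends linearly on $X$. We do not know whether the logarithm can be removed from Theorem \ref{thm:main}, but for linear approximations an unbounded factor is necessary.

We then show that the decay of $r_n(X)$ determines which spaces of bounded functions can contain the paths. The rate $n^{-1/2}$ characterizes RKHSs, and polynomial rates characterize uniformly convex spaces, with matching exponents. For deterministic classes, embedding problems of this kind are studied in \cite{ScSt} by type and cotype, and in \cite{LLD} by metric entropy. Ashlagi, Livni, Moran, and Waknine \cite{ALMW} asked whether every class that is learnable with a margin embeds into a Banach space in which linear classification is learnable, and found a counterexample. For the typical paths of a Gaussian process, our results give a positive answer whenever the rates are polynomial.

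The proof rests on a new coupling of many independent random vectors with a few Gaussian vectors, Theorem \ref{thm:coupling}. Several of its ingredients come from earlier work. From the solution of Talagrand's convexity problem by Hua, Song, and Tudose \cite{HST} we take the idea of decomposing the Gaussian measure by softmax weights and applying Caffarelli's contraction theorem \cite{Ca} to the pieces. We compose many of the resulting maps. Their Jacobians are controlled by a form of the noncommutative union bound from quantum information theory \cite{Sen,Gao}. We also use the rotation argument of Maurey and Pisier \cite[Theorem 2.2]{Pi86} and a block decomposition in the style of Rademacher and Menshov.

Section \ref{sec:prelims} introduces the remaining notions, and Section \ref{sec:general} contains the general results. Section \ref{sec:learning} compares kernel methods with other learning methods, and Section \ref{sec:examples} gives examples. All proofs are collected in Section \ref{sec:proofs}.

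\section{Preliminaries}\label{sec:prelims}

We write $|\cdot|$ for the Euclidean norm, $\nrm\cdot$ for the operator norm of a matrix, $\preceq$ for the order of symmetric matrices, and $\gamma$ for the standard Gaussian measure on $\R^N$. A version of $X$ is a process $Y$ with $Y_t=X_t$ almost surely for each $t$. By $\cG$ we denote the closed span of $\{X_t:t\in T\}$ in $L_2(\P)$.

A Banach space of functions (BSF) on $T$ is a Banach space $E$ of functions $T\to\R$ with continuous point evaluations. Its closed unit ball is $B_E$. If $E\subset\ell_\infty(T)$, then this inclusion is continuous by the closed graph theorem. For $p\ge2$, we call $E$ \emph{$p$-uniformly convex} if there is a $c>0$ with $\nrm{(x+y)/2}\le1-c\nrm{x-y}^p$ for all $x,y\in B_E$. In this case the dual of $E$ has type $p'=p/(p-1)$, see \cite[Proposition 1.e.2 and Theorem 1.e.16]{LiTz}. Every uniformly convex space has an equivalent norm that is $p$-uniformly convex for some $p<\infty$, see \cite{Pi75}.

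We compare $a_n$ and $r_n$ through a third quantity, which visibly depends only on the covariance function. It measures how strongly the process can be correlated with a sample of pure noise.

\begin{definition}\label{def:c}
For a centered Gaussian process $X$ we set
\[
c_n(X):=\sup\ \E\,\frac1n\sum_{j=1}^n\e_jX'_{\tau_j}\,.
\]
The supremum runs over all finite $S\subset T$ and all joint distributions with the following properties: $(X'_t)_{t\in S}$ has the law of $(X_t)_{t\in S}$, the $\tau_j$ are i.i.d.\ in $S$, and the $\e_j$ are i.i.d.\ uniform signs independent of $(\tau_j)_j$. The dependence between $X'$ and $(\tau_j,\e_j)_j$ is arbitrary.
\end{definition}

The approximations we construct are of the following type.

\begin{definition}\label{def:split}
Let $\delta,\lambda\in[0,\infty)$. A $(\delta,\lambda)$-splitting of $X$ consists of a version $Y$, a normalized RKHS $H$, and a measurable $U:\Omega\to H$ such that $U_t\in\cG$ for all $t\in T$, the function $\nrm{\pth Y-U}_\infty$ is measurable, and
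\[
\E\nrm{\pth Y-U}_\infty\le\delta\qquad\text{and}\qquad\E\nrm U_H^2\le\lambda^2\,.
\]
\end{definition}

A splitting thus writes $Y$ as the sum of two jointly Gaussian processes. One has its paths in an RKHS, and the other is uniformly small.

\section{General Results}\label{sec:general}

Throughout this section and the next, $X$ is a centered Gaussian process on a non-empty set $T$. We begin with the result behind Theorem \ref{thm:main}.

\begin{theorem}\label{thm:split}
Let $n\ge1$, $D\ge2$, and $m\ge(D-1)n$ be integers, and assume that
\[
\delta:=\bigl(1+2\pi\lceil\log_Dn\rceil\bigr)\,c_n(X)<\infty\,.
\]
Then $X$ has a $(\delta,2\sqrt m\,\delta)$-splitting.
\end{theorem}

Together with two elementary estimates this gives the following comparison.

\begin{corollary}\label{cor:three}
For all integers $n\ge1$, $D\ge2$, and $m\ge(D-1)n$ we have
\[
c_n(X)\le12\,r_n(X)\,,\qquad r_n(X)\le4\,a_n(X)\,,\qquad
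a_m(X)\le3\bigl(1+2\pi\lceil\log_Dn\rceil\bigr)\,c_n(X)\,.
\]
\end{corollary}

The choices $(D,m)=(2,n)$ and $(D,m)=(n+1,n^2)$ yield Theorem \ref{thm:main}. The first is the useful one for polynomial rates. The second shows that no logarithm is lost for slow rates. For example, since $a_n(X)$ is non-increasing, $r_n(X)$ is of order $(\log n)^{-s}$ if and only if $a_n(X)$ is.

The main step towards Theorem \ref{thm:split} is a finite-dimensional statement. By a \emph{log-concave mixture} we mean a representation $\gamma=\sum_ip_i\gamma_i$ with finitely many weights $p_i>0$ and probability measures $\gamma_i$ whose densities with respect to $\gamma$ are positive, smooth, and log-concave. We write $z_i$ for the barycenter of $\gamma_i$.

\begin{theorem}\label{thm:coupling}
Let $n\ge1$, $D\ge2$, and $m\ge(D-1)n$ be integers, and set $L:=\lceil\log_Dn\rceil$. Consider a log-concave mixture on $\R^N$ with
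\begin{equation}\label{eq:cov}
\sum_ip_i\,z_iz_i^\top\preceq\frac1m\,\Id\,.
\end{equation}
Then there are i.i.d.\ indices $I_1,\dots,I_n$ with law $(p_i)$ and standard Gaussian vectors $G_0,\dots,G_L$ on a common probability space such that
\[
\E\bigl(G_0+2\pi(G_1+\dots+G_L)\bigm|I_j\bigr)=z_{I_j}\,,\qquad j=1,\dots,n.
\]
\end{theorem}

Each $z_{I_j}$ is by definition a conditional expectation of a Gaussian vector, so $n$ Gaussian vectors trivially suffice. The theorem reduces this number to $O(\log n)$, in every dimension $N$. The vectors $G_l$ are in general dependent.

We now turn to the spaces that contain the paths. The first result answers the question of \cite{St} in statistical terms.

\begin{theorem}\label{thm:rkhs}
The following statements are equivalent:
\begin{enumerate}
\item Some version of $X$ has almost all its paths in an RKHS with bounded kernel.
\item There are a version $Y$ and a class $F$ with $\P^*(\pth Y\in F)>0$ and $R_n(F)=O(n^{-1/2})$.
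\item We have $\rho:=\liminf_{n\to\infty}\sqrt n\,c_n(X)<\infty$.
\end{enumerate}
In this case $X$ has a $(0,2\rho)$-splitting. Moreover, some version of $X$ has almost all its paths in an RKHS, with a possibly unbounded kernel, if and only if $T$ is a countable union of sets on which these statements hold.
\end{theorem}

This endpoint does not need Theorem \ref{thm:coupling}. It is close to the classical fact that Gaussian measures on spaces of cotype 2 are carried by Hilbert spaces \cite{CT}. Its proof uses the central limit theorem, which gives no information at slower rates. Those are covered by the next result.

\begin{theorem}\label{thm:uc}
For $q\in[2,\infty)$ the following statements are equivalent:
\begin{enumerate}
\item For all $p>q$ we have $r_n(X)=O(n^{-1/p})$.
\item For all $p>q$ we have $a_n(X)=O(n^{-1/p})$.
\item For all $p>q$, some version of $X$ has almost all its paths in a $p$-uniformly convex BSF $E_p\subset\ell_\infty(T)$.
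\end{enumerate}
In this case there is a single normalized RKHS $H$ such that, for all $p>q$, we may take for $E_p$ the real-valued functions in the complex interpolation space $[\ell_\infty(T),H]_{2/p}$.

In particular, some version of $X$ has almost all its paths in a uniformly convex BSF of bounded functions if and only if $r_n(X)=O(n^{-s})$ for some $s>0$.
\end{theorem}

\section{Results for Learning Methods}\label{sec:learning}

Many nonlinear models share the parametric Rademacher complexity of an RKHS ball. On Gaussian paths, none of them approximates substantially better than a suitable kernel.

\begin{theorem}\label{thm:transfer}
Let $\cN$ be a class of functions on $T$ with $R_n(\cN)\le n^{-1/2}$ for all $n$, and let $0<\eta\le M$. Assume that some version $Y$ of $X$ satisfies
\[
\P^*\Bigl(\inf_{f\in\cN}\nrm{\pth Y-Mf}_\infty<\eta\Bigr)\ge\frac12\,.
\]
Then $X$ has a $(K\eta,KM)$-splitting with $K=C\log(2M/\eta)$, where $C$ is universal.
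\end{theorem}

Next we consider online learning, where we assume that $T$ is countable to avoid a choice of versions. An environment draws a function $f$ with the law of $\pth X$. In round $j=1,\dots,n$ it shows a point $\tau_j\in T$, the learner predicts $y_j\in\R$, and the environment reveals a convex, 1-Lipschitz loss $\ell_j:\R\to\R$. The environment may use $f$, the past, and additional randomness. The learner knows the law of $X$, but sees only $\tau_1,\ell_1,\dots,\tau_{j-1},\ell_{j-1},\tau_j$ before predicting. The minimax expected regret is
\[
V_n(X):=\inf_{\text{learners}}\ \sup_{\text{environments}}\ \E\sum_{j=1}^n\bigl(\ell_j(y_j)-\ell_j(f(\tau_j))\bigr)\,.
\]

\begin{theorem}\label{thm:online}
If $T$ is countable, then
\[
n\,c_n(X)\ \le\ V_n(X)\ \le\ 3\bigl(1+2\pi\lceil\log_2n\rceil\bigr)\,n\,c_n(X)\,.
\]
The upper bound is achieved by online gradient descent in a normalized RKHS. The lower bound already holds for environments in which the pairs $(\tau_j,\ell_j)$ are i.i.d.
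\end{theorem}

Hence, for every Gaussian prior, a kernel method is optimal among all algorithms up to a logarithm. The kernel in these two theorems depends on the law of $X$ and on the accuracy or horizon. It is in general not the covariance function.

\section{Some Concrete Examples}\label{sec:examples}

Our first example quantifies the negative results of \cite{St} for rough processes.

\begin{example}\label{ex:fbm}
Let $X$ be the fractional Brownian motion on $[0,1]$ with Hurst index $\alpha\in(0,1/2]$. Then $a_n(X)=n^{-\alpha+o(1)}$. The paths lie in a $p$-uniformly convex BSF of bounded functions if $p>1/\alpha$, and no version has this property if $2\le p<1/\alpha$.
\end{example}

The second example concerns shallow neural networks. In the worst case these are poorly approximated by kernel methods in high dimensions \cite{EW}. For Gaussian paths the separation disappears.

\begin{example}\label{ex:nets}
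Let $T$ be a subset of the unit ball of $\R^d$. Let $\cN$ be the pointwise closure of the absolutely convex hull of the functions $t\mapsto\frac13\max\{0,\ip wt+b\}$ with $|w|^2+b^2\le1$. Then Theorem \ref{thm:transfer} applies to $\cN$, with a constant independent of $d$. Moreover, if the paths of a centered Gaussian process lie in the Barron space $\bigcup_{M>0}M\cN$ with positive probability, then some version has almost all its paths in an RKHS with bounded kernel.
\end{example}

The third example shows that for $m=n$ the logarithmic factor in Theorem \ref{thm:split} cannot be replaced by one of smaller order than $\sqrt{\log n/\log\log n}$.

\begin{example}\label{ex:iid}
Let $n\ge3$ and $N:=\lceil n\log n\rceil$, and let $X_1,\dots,X_N$ be independent and standard normal. Then $c_n(X)\le C\sqrt{\log\log n}$, while every $(\delta,2\sqrt n\,\delta)$-splitting satisfies $\delta\ge c\sqrt{\log n}$. Here $c,C>0$ are universal.
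\end{example}

Finally, the following standard construction shows that Gaussianity is essential.

\begin{example}\label{ex:walsh}
Let $X$ be a uniformly chosen Walsh function on $T=\{-1,1\}^d$, and let $n:=2^{d-1}$. Then $r_n(X)\le\sqrt{2\log(4n)/n}$ and $a_n(X)\ge1/2$.
\end{example}

\section{Proofs}\label{sec:proofs}

\subsection{Correlation with Random Signs}

\begin{lemma}\label{lem:lower}
Let $Y$ be a version of $X$ with $\P^*(\pth Y\in F)\ge\beta>0$, and let $S\subset T$ be finite. Let $(X'_t)_{t\in S}$ have the law of $(X_t)_{t\in S}$, let $\tau_1,\dots,\tau_n$ be $S$-valued, and let $\e_1,\dots,\e_n$ be i.i.d.\ uniform signs independent of $(\tau_j)_j$. Then
\[
\E\,\frac1n\sum_{j=1}^n\e_jX'_{\tau_j}\le3\sqrt2\,\beta^{-3/2}R_n(F)\,.
\]
\end{lemma}

\begin{proofof}{Lemma \ref{lem:lower}}
We may assume $R_n(F)<\infty$. Then the closed, absolutely convex hull $K\subset\R^S$ of $F_{|S}$ is compact, and $\P(X'\in K)\ge\beta$. A subspace of positive Gaussian measure has full measure, so $X'$ lies almost surely in the span of $K$. We equip this span with the norm $\nrm\cdot_K$ whose unit ball is $K$.

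Each linear functional of norm at most one maps $X'$ into $[-1,1]$ with probability at least $\beta$. Its standard deviation is therefore at most $1/\beta$. The Gaussian Poincar\'e inequality gives $\Var\nrm{X'}_K\le\beta^{-2}$, and Chebyshev's inequality gives $\E\nrm{X'}_K\le1+\beta^{-3/2}$. Hence $(\E\nrm{X'}_K^2)^{1/2}\le3\beta^{-3/2}$.

Now put $W:=\sup_{f\in F}|\sum_j\e_jf(\tau_j)|$, so that $\sum_j\e_jX'_{\tau_j}\le\nrm{X'}_KW$. The Khintchine-Kahane inequality \cite{LO}, applied conditionally on $(\tau_j)_j$, shows $\E W^2\le2n^2R_n(F)^2$. The Cauchy-Schwarz inequality finishes the proof.
\end{proofof}

\subsection{Reduction to Finite Index Sets}

We first translate splittings into the geometry of $\cG$. A \emph{$(\delta,\lambda)$-pair on $S\subset T$} consists of a family $(u_t)_{t\in S}$ in $\cG$ and a positive operator $Q$ on $\cG$ such that
\begin{equation}\label{eq:pair}
\ip{u_t}y^2\le\ip{Qy}y\,,\qquad\tr Q\le\lambda^2\,,\qquad\E\max_{t\in S_0}|X_t-u_t|\le\delta
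\end{equation}
for all $t\in S$, all $y\in\cG$, and all finite $S_0\subset S$.

\begin{lemma}\label{lem:compact}
If there is a $(\delta+\e,\lambda+\e)$-pair on $S$ for every finite $S\subset T$ and every $\e>0$, then there is a $(\delta,\lambda)$-pair on $T$.
\end{lemma}

\begin{proofof}{Lemma \ref{lem:compact}}
We direct the indices $(S,\e)$ with $\e\le1$ by increasing $S$ and decreasing $\e$, and fix an ultrafilter containing all tails. We set $u_t:=0$ for $t\notin S$. By \eqref{eq:pair} we have $\nrm{u_t}^2\le\nrm Q\le(\lambda+1)^2$. Along the ultrafilter, each $u_t$ thus converges weakly, and $Q$ converges in the weak operator topology.

The first condition in \eqref{eq:pair} passes to the limit. So does the second, since the trace is a supremum of finite sums of diagonal entries. For fixed $S_0$, the left-hand side of the third is convex and norm continuous in $(u_t)_{t\in S_0}$, and hence weakly lower semicontinuous.
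\end{proofof}

\begin{lemma}\label{lem:version}
Assume that for each $l$ in a countable set there is a $(\delta_l,\lambda_l)$-pair on $T$. Then $X$ has $(\delta_l,\lambda_l)$-splittings that all use the same version $Y$.
\end{lemma}

\begin{proofof}{Lemma \ref{lem:version}}
We first consider one pair. Write $Q=\sum_i\mu_i\ip\cdot{e_i}e_i$ with $\mu_i>0$ and an at most countable orthonormal system $(e_i)$ in $\cG$. The first condition in \eqref{eq:pair} implies $u_t=\sum_i\sqrt{\mu_i}\,\phi_i(t)e_i$ for some $\phi(t)\in\ell_2$ with $\nrm{\phi(t)}_2\le1$. Let $H$ be the RKHS of the kernel $\ip{\phi(s)}{\phi(t)}$. It is normalized.

The random sequence $\xi:=(\sqrt{\mu_i}\,e_i)_i$ satisfies $\E\nrm\xi_2^2\le\lambda^2$. After a change on a null set it takes all its values in $\ell_2$. Then $U_t:=\ip\xi{\phi(t)}$ defines a measurable $U:\Omega\to H$ with $\nrm U_H\le\nrm\xi_2$ and $U_t=u_t$ almost surely. Moreover, $\{X_t-u_t:t\in T\}$ is totally bounded by Sudakov's minoration \cite[Theorem 3.18]{LT}. Hence $\cG$ is separable.

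We do this for every $l$ and obtain $\phi^l$ and $U^l$. The map $t\mapsto(X_t,(\phi^l(t))_l)$ takes its values in a separable metrizable product space. We fix a countable $T_0\subset T$ whose image is dense in the image of $T$. For $t\in T_0$ we put $Y_t:=X_t$. For $t\notin T_0$ we choose $t_j\in T_0$ with $\sum_j\E(X_{t_j}-X_t)^2<\infty$ and $\phi^l(t_j)\to\phi^l(t)$ for all $l$. We put $Y_t:=\limsup_jX_{t_j}$ where this is finite, and $Y_t:=0$ elsewhere. Then $Y$ is a version of $X$. Since $U^l_{t_j}\to U^l_t$ on all of $\Omega$, we have
\[
\nrm{\pth Y-U^l}_\infty=\sup_{t\in T_0}|X_t-U^l_t|\,.
\]
The right-hand side is measurable, and its expectation is at most $\delta_l$ by monotone convergence.
\end{proofof}

\subsection{A Variational Problem}

For finite $S\subset T$ we choose an orthonormal basis $g=(g_1,\dots,g_N)$ of the span of $(X_t)_{t\in S}$. Then $g$ has law $\gamma$, and $X_t=\ip{x_t}g$ with $x_t\in\R^N$. The next lemma obtains a pair and a log-concave mixture from the same minimization problem. Its softmax construction is adapted from \cite{HST}.

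\begin{lemma}\label{lem:var}
Let $m\ge1$ and $\e>0$. Then there are a $\Delta\ge0$, a $(\Delta,2\sqrt m\,\Delta)$-pair on $S$, a log-concave mixture satisfying \eqref{eq:cov}, and maps $i\mapsto t(i)\in S$ and $i\mapsto\sigma(i)\in\{-1,1\}$ such that
\begin{equation}\label{eq:dual}
\Delta\le\sum_ip_i\,\sigma(i)\ip{x_{t(i)}}{z_i}+\e\,.
\end{equation}
Moreover, if $I$ has law $(p_i)$, then $\sigma(I)$ is uniform and independent of $t(I)$.
\end{lemma}

\begin{proofof}{Lemma \ref{lem:var}}
The case $N=0$ is trivial. For $s=(\sigma,t)\in\{-1,1\}\times S$ we write $x_s:=\sigma x_t$. We fix $\kappa,\eta>0$ with $\kappa\log(2|S|)+\eta N/m\le\e$. For symmetric $A\succeq\eta\Id$ and vectors $\zeta_s\in\R^N$ we define
\begin{align*}
f_s(y)&:=\ip{x_s-2A\zeta_s}y+\ip{A\zeta_s}{\zeta_s}\,,\\
\Psi(A,\zeta)&:=\kappa\,\E\log\sum_s\exp\bigl(f_s(g)/\kappa\bigr)+\frac{\tr A}m\,.
\end{align*}
Since $\E f_s(g)=\ip{A\zeta_s}{\zeta_s}$, we have
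\begin{equation}\label{eq:coercive}
\Psi(A,\zeta)\ge\E\max_sf_s(g)+\frac{\tr A}m\ge\max_s\ip{A\zeta_s}{\zeta_s}+\frac{\tr A}m\,.
\end{equation}
So $\Psi$ has compact sublevel sets and attains its minimum $\Delta$. Let $(A,\zeta)$ be a minimizer.

\emph{The pair.} By \eqref{eq:coercive} we have $\ip{2A\zeta_s}y^2\le4\ip{A\zeta_s}{\zeta_s}\ip{Ay}y\le\ip{Qy}y$ for $Q:=4\Delta A$, and $\tr Q\le4m\Delta^2$. By convexity, $u_t:=A\zeta_{(1,t)}-A\zeta_{(-1,t)}$ also satisfies $\ip{u_t}y^2\le\ip{Qy}y$. With $w_s:=x_s-2A\zeta_s$ we have $x_t-u_t=(w_{(1,t)}-w_{(-1,t)})/2$, and hence
\[
|\ip{x_t-u_t}y|\le\tfrac12\max_s\ip{w_s}y+\tfrac12\max_s\ip{w_s}{-y}\,.
\]
As $\ip{w_s}y\le f_s(y)$, this gives $\E\max_t|\ip{x_t-u_t}g|\le\Delta$. We identify $\R^N$ with a subspace of $\cG$ through $y\mapsto\ip yg$ and extend $Q$ by zero. This yields the required pair.

\emph{The mixture.} We set
\[
\pi_s(y):=\frac{\exp(f_s(y)/\kappa)}{\sum_{s'}\exp(f_{s'}(y)/\kappa)}\,,\qquad p_s:=\E\,\pi_s(g)\,,\qquad d\gamma_s:=\frac{\pi_s}{p_s}\,d\gamma\,.
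\]
The $f_s$ are affine, so this is a log-concave mixture. Let $z_s$ be its barycenters and $\Sigma:=\sum_sp_sz_sz_s^\top$. We may differentiate $\Psi$ under the expectation, since the derivatives of the integrand are locally bounded by a multiple of $1+|g|$. The gradient in $\zeta_s$ equals $2p_sA(\zeta_s-z_s)$, and thus $\zeta_s=z_s$. The derivative in $A$ along a symmetric matrix $M$ is therefore
\[
\sum_sp_s\bigl(-2\ip{M\zeta_s}{z_s}+\ip{M\zeta_s}{\zeta_s}\bigr)+\frac{\tr M}m=\tr\bigl(M(m^{-1}\Id-\Sigma)\bigr)\,.
\]
It is non-negative along all feasible directions. The directions $M\succeq0$ give $\Sigma\preceq m^{-1}\Id$. The direction $M=\eta\Id-A$ gives $\tr(A\Sigma)\ge(\tr A-\eta N)/m$. Finally,
\[
\kappa\log\sum_se^{f_s/\kappa}=\sum_s\pi_sf_s-\kappa\sum_s\pi_s\log\pi_s\le\sum_s\pi_sf_s+\kappa\log(2|S|)\,.
\]
Taking expectations and using $\zeta_s=z_s$, we obtain
\[
\Delta\le\sum_sp_s\ip{x_s}{z_s}-\tr(A\Sigma)+\frac{\tr A}m+\kappa\log(2|S|)\le\sum_sp_s\ip{x_s}{z_s}+\e\,.
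\]

It remains to symmetrize. For $i=(\sigma',s)$ with $\sigma'\in\{-1,1\}$ and $s=(\sigma,t)$, let $p_i:=p_s/2$ and let $\gamma_i$ be the image of $\gamma_s$ under $y\mapsto\sigma'y$. We put $t(i):=t$ and $\sigma(i):=\sigma'\sigma$. This is a log-concave mixture with $z_i=\sigma'z_s$, and it has all the asserted properties.
\end{proofof}

\subsection{Proof of Theorem \ref{thm:coupling}}

We use Caffarelli's contraction theorem \cite[Theorem 11]{Ca} in the following form. If a probability measure has a positive, smooth, log-concave density with respect to $\gamma$, then it is the image of $\gamma$ under a 1-Lipschitz map that is the gradient of a convex function.

We fix a log-concave mixture satisfying \eqref{eq:cov} and write $\psi_i$ for this map for $\gamma_i$. Its Jacobian is symmetric and satisfies $0\preceq\nabla\psi_i\preceq\Id$ almost everywhere. Let $I_1,I_2,\dots$ be i.i.d.\ with law $(p_i)$. Since $\gamma=\sum_ip_i\gamma_i$, we have
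\begin{equation}\label{eq:stationary}
\text{$\psi_{I_j}(g)$ has law $\gamma$ whenever $g$ has law $\gamma$ and is independent of $I_j$.}
\end{equation}
The first lemma shows that a composition of few such maps is close to the identity on average. We define $h_0:=0$ and
\[
h_k(y):=y-\E\,(\psi_{I_k}\circ\dots\circ\psi_{I_1})(y)\,,\qquad y\in\R^N,\ k\ge1.
\]

\begin{lemma}\label{lem:drift}
The map $h_k$ is 2-Lipschitz, and we have
\[
\int h_k\,d\gamma=0\qquad\text{and}\qquad\int\nabla h_k\,(\nabla h_k)^\top d\gamma\preceq\frac km\,\Id\,.
\]
\end{lemma}

\begin{proofof}{Lemma \ref{lem:drift}}
The Lipschitz bound is clear, and the mean vanishes by \eqref{eq:stationary}. Let $\theta\in\R^N$ and let $g$ have law $\gamma$, independently of the indices. The Gaussian Poincar\'e inequality shows
\[
\Var_{\gamma_i}\ip\theta\cdot=\Var\ip\theta{\psi_i(g)}\le\E|\nabla\psi_i(g)\theta|^2\le\E\ip\theta{\nabla\psi_i(g)\theta}\,.
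\]
We also have $|\theta|^2=\sum_ip_i(\Var_{\gamma_i}\ip\theta\cdot+\ip\theta{z_i}^2)$. With \eqref{eq:cov} this gives
\begin{equation}\label{eq:onestep}
\E\ip\theta{(\Id-\nabla\psi_{I_1}(g))\theta}\le\sum_ip_i\ip\theta{z_i}^2\le\frac{|\theta|^2}m\,.
\end{equation}

Next, let $0\preceq J\preceq\Id$ and $v\in\R^N$. We write $\theta-Jv=J(\theta-v)+(\Id-J)\theta$. In an eigenbasis of $J$, each coordinate on the right is a convex combination. Convexity of the square thus yields
\[
|\theta-Jv|^2\le\ip{\theta-v}{J(\theta-v)}+\ip\theta{(\Id-J)\theta}\le|\theta-v|^2+\ip\theta{(\Id-J)\theta}\,.
\]
By induction, all matrices $0\preceq J_1,\dots,J_k\preceq\Id$ satisfy the union bound
\begin{equation}\label{eq:union}
|\theta-J_1\cdots J_k\theta|^2\le\sum_{j=1}^k\ip\theta{(\Id-J_j)\theta}\,.
\end{equation}

Now put $y_0:=g$, $y_j:=\psi_{I_j}(y_{j-1})$, and $J_j:=\nabla\psi_{I_j}(y_{j-1})$. By \eqref{eq:stationary}, $y_{j-1}$ has law $\gamma$ and is independent of $I_j$. Hence all these derivatives exist almost surely, and \eqref{eq:onestep} applies to each $J_j$. The expectation defining $h_k$ is a finite sum, so the chain rule gives
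\[
\nabla h_k(g)^\top\theta=\E\bigl(\theta-J_1\cdots J_k\theta\bigm|g\bigr)\,.
\]
Jensen's inequality, \eqref{eq:union}, and \eqref{eq:onestep} now show $\E|\nabla h_k(g)^\top\theta|^2\le k|\theta|^2/m$.
\end{proofof}

The second lemma solves the coupling problem for conditionally Gaussian vectors, without a logarithmic loss.

\begin{lemma}\label{lem:linear}
Let $\cD_1,\dots,\cD_r$ be independent $\sigma$-algebras. For each $w$, let $B_w$ be a random matrix and $\xi_w$ a standard Gaussian vector, both $\cD_w$-measurable and independent of each other. Assume that $\nrm{B_w}\le2$ and that $\alpha_w:=\nrm{\E B_wB_w^\top}$ satisfies $\sum_w\alpha_w\le1$. Then, on an extension of the probability space, there is a standard Gaussian vector $G$ with
\[
\E(G\mid\cD_w)=\tfrac14B_w\xi_w\,,\qquad w=1,\dots,r.
\]
\end{lemma}

\begin{proofof}{Lemma \ref{lem:linear}}
Starting with $P_r:=\Id$, we define for $w=r,\dots,1$
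\[
C_w:=\tfrac14P_w^{-1}B_w\,,\qquad M_w:=(\Id-C_wC_w^\top)^{1/2}\,,\qquad P_{w-1}:=P_w\,\E M_w\,.
\]
To see that this is possible, we show by backward induction that the deterministic matrices $P_w$ satisfy $\nrm{P_w}\le1$ and $\nrm{\Id-P_w}\le\frac14\sum_{v>w}\alpha_v$. If this holds for $w$, then $\nrm{P_w^{-1}}\le2$. So $\nrm{C_w}\le1$, and $M_w$ is well-defined. From $0\preceq\Id-M_w\preceq C_wC_w^\top$ we get $\nrm{\Id-\E M_w}\le\alpha_w/4$. Together with $\nrm{\E M_w}\le1$ this gives the claim for $w-1$.

Let $\Gamma_0$ be standard Gaussian and independent of all $\cD_w$, and put
\[
\Gamma_w:=M_w\Gamma_{w-1}+C_w\xi_w\,,\qquad w=1,\dots,r.
\]
If $\Gamma_{w-1}$ is standard Gaussian, then conditionally on $B_w$ the vector $\Gamma_w$ is centered Gaussian with covariance $M_w^2+C_wC_w^\top=\Id$. Hence $G:=\Gamma_r$ is standard Gaussian.

Since $\Gamma_{w-1}$ is centered and independent of $\cD_w$, we have $\E(\Gamma_w\mid\cD_w)=C_w\xi_w$. For $v>w$, the $\sigma$-algebra $\cD_v$ is independent of $(\cD_w,\Gamma_{v-1})$, and $\E C_v\xi_v=0$. Therefore $\E(\Gamma_v\mid\cD_w)=(\E M_v)\,\E(\Gamma_{v-1}\mid\cD_w)$. Altogether we find
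\[
\E(G\mid\cD_w)=(\E M_r)\cdots(\E M_{w+1})\,C_w\xi_w=P_wC_w\xi_w=\tfrac14B_w\xi_w\,,
\]
as claimed.
\end{proofof}

\begin{proofof}{Theorem \ref{thm:coupling}}
For an interval $w=\{a,\dots,b\}$ we write $\Pi_w:=\psi_{I_b}\circ\dots\circ\psi_{I_a}$, and $\Pi_\emptyset$ is the identity. Let $g$ have law $\gamma$, independently of the indices. For $j\in w$ we set
\[
Z_j^w:=\E\bigl(\Pi_w(g)\bigm|I_j\bigr)\,.
\]
Then $Z_j^{\{j\}}=z_{I_j}$. Moreover, $G_0:=\Pi_{\{1,\dots,n\}}(g)$ is standard Gaussian by \eqref{eq:stationary}, and $\E(G_0\mid I_j)=Z_j^{\{1,\dots,n\}}$. The vectors $G_1,\dots,G_L$ will make up for the difference between these two quantities.

\emph{Blocks.} For $l=0,\dots,L$, let $\cP_l$ be the partition of $\{1,\dots,n\}$ into consecutive intervals of length $D^l$, of which the last may be shorter. So $\cP_0$ consists of singletons and $\cP_L$ of one interval. We fix $l\in\{1,\dots,L\}$. Each $w\in\cP_{l-1}$ lies in a unique $\hat w\in\cP_l$. We write $\hat w=w_-\cup w\cup w_+$, where $w_-$ and $w_+$ are the parts to the left and to the right of $w$. If $w_+\neq\emptyset$, then $w$ has full length. Hence $k(w):=|w_+|\le(D-1)|w|$, and
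\begin{equation}\label{eq:budget}
\sum_{w\in\cP_{l-1}}k(w)\le(D-1)n\le m\,.
\end{equation}
We have $\Pi_{\hat w}=\Pi_{w_+}\circ\Pi_w\circ\Pi_{w_-}$. The vector $\Pi_{w_-}(g)$ has law $\gamma$ and is independent of the indices in $w\cup w_+$, so it may be replaced by $g$ when computing $Z_j^{\hat w}$ for $j\in w$. Integrating out the indices in $w_+$ then gives
\begin{equation}\label{eq:difference}
Z_j^w-Z_j^{\hat w}=\E\bigl(h_{k(w)}(\Pi_w(g))\bigm|I_j\bigr)\,,\qquad j\in w.
\end{equation}

\emph{Linearization.} For each $w\in\cP_{l-1}$ we take standard Gaussian vectors $g_w,y_w'$ and a uniform $\vartheta_w\in[0,\pi/2]$, all independent of each other and of the indices. Let $\cD_w$ be generated by these three variables and by $(I_j)_{j\in w}$. The $\cD_w$ are independent because the intervals are disjoint. We put $y_w:=\Pi_w(g_w)$ and
\[
B_w:=\nabla h_{k(w)}\bigl(y_w\sin\vartheta_w+y'_w\cos\vartheta_w\bigr)\,,\qquad
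\xi_w:=y_w\cos\vartheta_w-y'_w\sin\vartheta_w\,.
\]
By \eqref{eq:stationary}, the pair $(y_w,y'_w)$ is standard Gaussian in $\R^{2N}$ and independent of $\vartheta_w$. By rotation invariance, the argument of $\nabla h_{k(w)}$ and the vector $\xi_w$ are independent, and both have law $\gamma$. In particular, $B_w$ is independent of $\xi_w$. Lemma \ref{lem:drift} shows $\nrm{B_w}\le2$ and $\nrm{\E B_wB_w^\top}\le k(w)/m$. In view of \eqref{eq:budget}, Lemma \ref{lem:linear} provides a standard Gaussian $G_l$ with $\E(G_l\mid\cD_w)=B_w\xi_w/4$ for all $w\in\cP_{l-1}$.

By Fubini's theorem, almost surely $h_{k(w)}$ is differentiable at $y_w\sin\vartheta+y'_w\cos\vartheta$ for almost all $\vartheta$. Integrating along this arc gives
\[
h_{k(w)}(y_w)-h_{k(w)}(y'_w)=\frac\pi2\,\E\bigl(B_w\xi_w\bigm|(I_j)_{j\in w},g_w,y'_w\bigr)\,.
\]
The vector $h_{k(w)}(y'_w)$ is centered and independent of the indices. Conditioning on $I_j$ and using \eqref{eq:difference}, we thus obtain
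\[
Z_j^w-Z_j^{\hat w}=\frac\pi2\,\E(B_w\xi_w\mid I_j)=2\pi\,\E(G_l\mid I_j)\,,\qquad j\in w\in\cP_{l-1}.
\]

We carry out this construction for each $l$, with the same indices and new auxiliary variables. For fixed $j$, the left-hand sides add up to $z_{I_j}-\E(G_0\mid I_j)$. This proves the assertion.
\end{proofof}

\subsection{Proofs of the Remaining General Results}

\begin{proofof}{Theorem \ref{thm:split}}
Let $S\subset T$ be finite and $\e>0$. We apply Lemma \ref{lem:var}, and then Theorem \ref{thm:coupling} to the resulting mixture. We put $\tau_j:=t(I_j)$ and $\e_j:=\sigma(I_j)$. For each $l$, the process $X'_t:=\ip{x_t}{G_l}$ together with $(\tau_j,\e_j)_j$ is admissible in Definition \ref{def:c}. Since $\e_jx_{\tau_j}$ is a function of $I_j$, we find
\[
\sum_ip_i\,\sigma(i)\ip{x_{t(i)}}{z_i}
=\E\,\frac1n\sum_{j=1}^n\e_j\Bigl\langle x_{\tau_j},\,G_0+2\pi\sum_{l=1}^LG_l\Bigr\rangle
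\le(1+2\pi L)\,c_n(X)=\delta\,.
\]
By \eqref{eq:dual} there is a $(\delta+\e,2\sqrt m(\delta+\e))$-pair on $S$. Lemmas \ref{lem:compact} and \ref{lem:version} now give the splitting.
\end{proofof}

\begin{proofof}{Corollary \ref{cor:three} and Theorem \ref{thm:main}}
The first inequality is Lemma \ref{lem:lower} with $\beta=1/2$. For the second, let $a>a_n(X)$ and choose $Y,H,U$ for which the outer expectation in Definition \ref{def:ar} is less than $a$. By Markov's inequality, the paths of $Y$ lie in $F:=2aB_{\ell_\infty(T)}+2a\sqrt nB_H$ on an event of probability at least $1/2$. Moreover, $R_n(F)\le4a$. The third inequality follows from Theorem \ref{thm:split}, since a $(\delta,2\sqrt m\,\delta)$-splitting gives $a_m(X)\le3\delta$. Theorem \ref{thm:main} follows as explained after the corollary.
\end{proofof}

\begin{proofof}{Theorem \ref{thm:rkhs}}
\emph{i) $\Rightarrow$ ii).} A sufficiently large ball of the RKHS has the required properties.

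\emph{ii) $\Rightarrow$ iii).} This follows from Lemma \ref{lem:lower}.

\emph{iii) $\Rightarrow$ i).} We fix a finite $S\subset T$ and an $m\ge1$, and apply Lemma \ref{lem:var} with $\e=1/m$. Let $\Lambda:=\sum_ip_i\,x_{t(i)}x_{t(i)}^\top$. In an eigenbasis of $\Lambda$, we apply the Cauchy-Schwarz inequality and \eqref{eq:cov} to each coordinate in \eqref{eq:dual}. This gives
\[
\Delta\le m^{-1/2}\tr\Lambda^{1/2}+m^{-1}\,.
\]
For i.i.d.\ indices $I_j$, the vectors $W_n:=n^{-1/2}\sum_{j\le n}\sigma(I_j)x_{t(I_j)}$ are centered with covariance $\Lambda$. By the central limit theorem they converge to the corresponding Gaussian law, and since the second moments agree, they do so in the quadratic Wasserstein distance. Hence we can couple $(I_j)_{j\le n}$ with a standard Gaussian $g^{(n)}$ such that $\E|W_n-\Lambda^{1/2}g^{(n)}|^2\to0$. It follows that
\[
\sqrt n\,c_n(X)\ge\E\ip{W_n}{g^{(n)}}\longrightarrow\tr\Lambda^{1/2}\,.
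\]
Thus $\Delta\le\rho m^{-1/2}+m^{-1}$. As $m$ is arbitrary, Lemmas \ref{lem:compact} and \ref{lem:version} yield a $(0,2\rho)$-splitting, and hence \emph{i)}.

For the last assertion, assume first that the paths lie in an RKHS with kernel $k$. Then \emph{i)} holds on each of the sets $\{t:k(t,t)\le l\}$. Conversely, let $T=\bigcup_{l\ge1}T_l$, where \emph{i)} holds on each $T_l$. We may assume that the $T_l$ are disjoint. On $T_l$ we take a $(0,\lambda_l)$-splitting with RKHS $H_l$, and we combine the versions into one version $Y$ on $T$. The functions with
\[
\nrm f^2:=\sum_l2^{-l}(1+\lambda_l^2)^{-1}\nrm{f_{|T_l}}_{H_l}^2<\infty
\]
form an RKHS, and $\E\nrm{\pth Y}^2\le1$.
\end{proofof}

\begin{proofof}{Theorem \ref{thm:uc}}
The equivalence of \emph{i)} and \emph{ii)} follows from Theorem \ref{thm:main}.

\emph{iii) $\Rightarrow$ i).} The point evaluations are bounded in the dual of $E_p$, which has type $p'$. Hence $R_n(B_{E_p})=O(n^{1/p'-1})=O(n^{-1/p})$. Outer probability is continuous along increasing sequences, so some multiple of $B_{E_p}$ contains the paths with outer probability at least $1/2$.

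\emph{i) $\Rightarrow$ iii).} For $l\ge0$ put $\delta_l:=(1+2\pi l)\,c_{2^l}(X)$. By Corollary \ref{cor:three} we have $\delta_l=O(2^{-l/s})$ for all $s>q$. The $\delta_l$ are all finite, because a class with finite $R_n$ for one $n$ is uniformly bounded. The proof of Theorem \ref{thm:split} gives $(\delta_l,2^{1+l/2}\delta_l)$-pairs on $T$. By Lemma \ref{lem:version} we obtain splittings $(Y,H_l,U^l)$ with a common $Y$. Let $k_l$ be the kernel of $H_l$, and let $H$ be the RKHS of $\sum_l(l+2)^{-2}k_l$. Then $H$ is normalized, and $\nrm h_H\le(l+2)\nrm h_{H_l}$ for $h\in H_l$.

We fix $p>s>q$ and put $\theta:=2/p$. Let $A$ be the complex interpolation space with parameter $\theta$ between the complexifications of $\ell_\infty(T)$ and $H$. We use the basic properties of this method from \cite[Chapters 4 and 5]{BL}, and we show uniform convexity as in \cite{Pi79}. The map $(x,y)\mapsto(x+y,x-y)$ has norm at most $1$ from $\ell_1^2(\ell_\infty(T))$ to $\ell_\infty^2(\ell_\infty(T))$, and norm at most $\sqrt2$ on $\ell_2^2(H)$. Hence it has norm at most $2^{1/p}$ from $\ell_{p'}^2(A)$ to $\ell_p^2(A)$. For $x,y\in B_A$ this gives
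\[
\nrm{x+y}_A^p+\nrm{x-y}_A^p\le2^p\,.
\]
So the real-valued functions in $A$ form a $p$-uniformly convex BSF $E_p\subset\ell_\infty(T)$.

For $h\in H$ we have $\nrm h_A\le\nrm h_\infty^{1-\theta}\nrm h_H^\theta$. H\"older's inequality thus yields
\[
\E\nrm{U^{l+1}-U^l}_A\le(\delta_l+\delta_{l+1})\bigl((l+3)\,2^{(l+3)/2}\bigr)^\theta=O\bigl((l+3)\,2^{l/p-l/s}\bigr)\,.
\]
This is summable, so $U^l$ converges in $E_p$ almost surely. Since $\sum_l\delta_l<\infty$, it also converges uniformly to $\pth Y$ almost surely. Hence $\P(\pth Y\in E_p)=1$.

The final assertion follows from these implications and the renorming theorem quoted in Section \ref{sec:prelims}.
\end{proofof}

\subsection{Proofs Related to Learning Methods}

\begin{proofof}{Theorem \ref{thm:transfer}}
Let $n:=\lceil M^2/\eta^2\rceil\le2M^2/\eta^2$. The class $M\cN+\eta B_{\ell_\infty(T)}$ shows $r_n(X)\le2\eta$, and hence $c_n(X)\le24\eta$. Theorem \ref{thm:split} with $D=2$ and $m=n$ gives the assertion.
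\end{proofof}

\begin{proofof}{Theorem \ref{thm:online}}
For the lower bound, take a joint distribution as in Definition \ref{def:c} and extend $X'$ to a function $f$ on $T$ with the law of $\pth X$. The environment shows the points $\tau_j$ and the losses $\ell_j(y):=-\e_jy$. Since $\e_j$ is independent of all that the learner has seen, the expected regret equals $\E\sum_j\e_jX'_{\tau_j}$.

For the upper bound, let $\delta$ be as in Theorem \ref{thm:split} with $D=2$ and $m=n$. We may assume $0<\delta<\infty$, since $\delta=0$ forces $X=0$. Let $(Y,H,U)$ be the splitting and $k$ the kernel of $H$. As $T$ is countable and $U_t\in\cG$, we have $\pth Y=\pth X$ almost surely, and $U$ is almost surely a measurable function of the path.

The learner starts with $v_1:=0\in H$, predicts $y_j:=v_j(\tau_j)$, and updates $v_{j+1}:=v_j-2\delta s_jk(\cdot,\tau_j)$. Here $s_j\in[-1,1]$ is a subgradient of $\ell_j$ at $y_j$. As in \cite{Zi}, every $v\in H$ satisfies
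\[
\ell_j(y_j)-\ell_j(v(\tau_j))\le s_j\ip{v_j-v}{k(\cdot,\tau_j)}_H\le\frac{\nrm{v_j-v}_H^2-\nrm{v_{j+1}-v}_H^2}{4\delta}+\delta\,.
\]
We sum over $j$ and take $v=U$. The regret is then at most $\nrm U_H^2/(4\delta)+n\delta+n\nrm{f-U}_\infty$, whose expectation is at most $3n\delta$.
\end{proofof}

\subsection{Proofs for the Examples}

\begin{proofof}{Example \ref{ex:fbm}}
Let $p>1/\alpha$ and $1/p<s<\alpha$. The expectation of $\iint|X_t-X_{t'}|^p|t-t'|^{-1-sp}\,dt\,dt'$ is finite, so the paths lie in the Sobolev space $W^{s,p}(0,1)$. This space consists of bounded continuous functions, and it is $p$-uniformly convex because it is isometric to a subspace of an $L_p$-space. Theorem \ref{thm:uc} gives $a_n(X)\le n^{-\alpha+o(1)}$.

For the lower bound, let $\tau_j:=j/n$ and consider the innovations $\xi_j:=X_{\tau_j}-\E(X_{\tau_j}\mid X_{\tau_i},i<j)$. They are independent, and the moving average representation of $X$ shows $\Var\xi_j\ge c\,n^{-2\alpha}$ with $c=c(\alpha)>0$. For $\e_j:=\sign\xi_j$ we have $\E\,\e_jX_{\tau_j}=\E|\xi_j|$. Lemma \ref{lem:lower} thus shows that $r_n(X)$, and hence $a_n(X)$, is at least a constant times $n^{-\alpha}$. By the proof of Theorem \ref{thm:uc}, a $p$-uniformly convex BSF of bounded functions containing the paths would give $r_n(X)=O(n^{-1/p})$. This is impossible for $p<1/\alpha$.
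\end{proofof}

\begin{proofof}{Example \ref{ex:nets}}
Absolutely convex hulls and pointwise closures do not change $R_n$. The contraction principle \cite[Theorem 4.12]{LT} therefore gives $R_n(\cN)\le\frac23\sqrt{2/n}\le n^{-1/2}$. Now Theorems \ref{thm:transfer} and \ref{thm:rkhs} apply.
\end{proofof}

\begin{proofof}{Example \ref{ex:iid}}
Let $s:=\sqrt{2\log(N/n)}$, $H:=\ell_2^N$, and $U_t:=\sign(X_t)\max\{0,|X_t|-s\}$. Then $\nrm{\pth X-U}_\infty\le s$ and $\E\nrm U_H^2\le Ne^{-s^2/2}=n$. Hence $c_n(X)\le48\,a_n(X)\le48(s+1)$.

Now consider any $(\delta,\lambda)$-splitting, with kernel $k$, and write $X_t-U_t=\sum_{t'}v_{tt'}X_{t'}$. We have
\[
N-\sum_tv_{tt}=\E\sum_tU_tX_t=\E\Bigl\langle U,\sum_tX_tk(\cdot,t)\Bigr\rangle_H\le\lambda\sqrt N\,.
\]
Let $\tau$ maximize $|X_t|$, and put $\mu:=\E|X_\tau|$, which is of order $\sqrt{\log N}$. By symmetry, $\E(\sign(X_\tau)X_{t'}\mid\tau=t)$ equals $\mu$ for $t'=t$ and vanishes otherwise. Therefore
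\[
\delta\ge\E\,\sign(X_\tau)(X_\tau-U_\tau)=\frac\mu N\sum_tv_{tt}\ge\mu\Bigl(1-\frac\lambda{\sqrt N}\Bigr)\,.
\]
For $\lambda=2\sqrt n\,\delta$ this gives $\delta\ge\min\{\mu/2,\sqrt{N/n}/4\}$.
\end{proofof}

\begin{proofof}{Example \ref{ex:walsh}}
The Walsh functions and their negatives form a class of $4n$ functions bounded by $1$. The bound on $r_n(X)$ is thus the usual maximal inequality for subgaussian variables.

Let $H$ be normalized, and let $\nu$ be the uniform distribution on $T$. For a Walsh function $\chi$, put $w_\chi:=\sup_{h\in B_H}|\int h\chi\,d\nu|$. Then $\sum_\chi w_\chi^2=\int k(t,t)\,d\nu(t)\le1$. So at least half of the $2n$ Walsh functions satisfy $w_\chi\le n^{-1/2}$. For these $\chi$ and all $h\in H$ we have
\[
1=\int\chi^2\,d\nu\le\nrm{\chi-h}_\infty+n^{-1/2}\nrm h_H\,.
\]
Taking expectations gives $a_n(X)\ge1/2$.
\end{proofof}

\end{document}
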